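\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Qbb}{\mathbb Q}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Tbb}{\mathbb T}
\newcommand{\Xbb}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\sm}{\smallsetminus}

\title[Horospherical varieties via multicones]{Smooth projective horospherical varieties of Picard group $\Zbb^2$ via multicones}
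\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pasquier's classification of smooth projective horospherical varieties of Picard group $\Zbb^2$, by writing them as torus quotients of multicones over flag varieties. The same description yields their Log Minimal Model Programs and shows that the list has no repetition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The ground field is $\Cbb$, varieties are irreducible, and $\Pbb(V)$ is the space of lines in $V$.

\subsection{About the classification problem}

Let $G$ be a connected reductive group. A normal $G$-variety is \emph{horospherical} if it has an open orbit $G/H$ such that $H$ contains a maximal unipotent subgroup. Toric varieties and flag varieties are the two extreme examples. The smooth projective ones of small Picard number are known.
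\begin{itemize}[label=$\ast$]
\item Kleinschmidt \cite{Kle} treated toric varieties of Picard group $\Zbb^2$.
\item Pasquier \cite{Pas09} treated horospherical varieties of Picard group $\Zbb$. Those that are not homogeneous form five families of two-orbit varieties.
\item Pasquier \cite{Pas20} then treated Picard group $\Zbb^2$. His list is the starting point of the study of deformations in \cite{PV}.
\end{itemize}
The proof in \cite{Pas20}, the only one we know of, starts from the classification by colored fans, Kleinschmidt's theorem, Brion's description of divisors, a very ampleness theorem and the horospherical smoothness criterion. It computes a projective embedding from a moment polytope. It then enlarges the group repeatedly, each time with a branching rule and a comparison of dimensions.

We work with the Cox ring instead. Several ingredients of this approach are due to others.
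\begin{itemize}[label=$\ast$]
\item Cox rings of horospherical varieties were described by Brion \cite{Bri} and Gagliardi \cite[Theorem~3.8]{Gag}. Monahan \cite{Mon} relates the Cox construction to the smoothness criterion of \cite[Theorem~2.6]{Pas06} and \cite[Theorem~28.10]{Tim}.
\item Kleinschmidt's theorem is proved from the degrees of the Cox generators in \cite[Proposition~10.1]{BH} and \cite[Proposition~4.1]{HLU}. The method is used beyond toric varieties in \cite{FHN}.
\item The description of the Minimal Model Program (MMP) by variation of quotients comes from Thaddeus \cite{Tha} and Hu--Keel \cite{HK}.
\end{itemize}

\subsection{Statement of the results}

Pasquier's varieties $\Xbb^1$ and $\Xbb^2$ are closures of orbits of sums of highest weight vectors; they are recalled in Definition~\ref{def:X}. Our main purpose is to prove \cite[Theorem~1.1]{Pas20}, which reads as follows.

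\begin{teo}\label{th:main}
A smooth projective horospherical variety $X$ of Picard group $\Zbb^2$ is either a product of two varieties of positive dimension, or isomorphic to one of the following.
\begin{enumerate}[label=Case (\arabic*):,start=0,leftmargin=*]
\item A flag variety $G/P$, with $G$ simple and $P$ the intersection of two distinct standard maximal parabolic subgroups.
\item A variety $\Xbb^1(G,\beta,\underline\alpha,\underline a)$ satisfying the restricted condition (a), (b) or (c) of Definition~\ref{def:RC1}.
\item A variety $\Xbb^2(G,\underline\alpha,\underline a)$ satisfying the restricted condition (a), (b) or (c) of Definition~\ref{def:RC2}.
\end{enumerate}
\end{teo}

Here is the idea. The variety $X$ is the quotient of an open subset of a multicone $C$ by a two-dimensional torus. Freeness of the action determines the shape of the weights, and smoothness is read on the Dynkin diagram. Now $C$ is a product over the components of this diagram, and $X$ depends only on $C$ with its grading. So a change of group amounts to renaming a factor of $C$, which is most often just a vector space.

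None of the five tools of the original proof listed above is used, and what we need about the Cox ring and about smoothness is proved here. Apart from basic facts on reductive groups and line bundles, the proof of Theorem~\ref{th:main} quotes only the classical description of the automorphism groups of flag varieties.

The same setting gives the second result of \cite{Pas20}, without families of polytopes or tables.

\begin{teo}\label{th:main2}
Let $X$ be as in Case (0), (1) or (2). Then $X$ is smooth of Picard group $\Zbb^2$, and its two Log MMP's are as follows.
\begin{itemize}[label=$\ast$]
\item In Case (0), they are fibrations onto varieties $Y$ and $Z$, whose fibers are not isomorphic to $Z$ and $Y$ respectively.
\item In Cases (1) and (2), the first is a fibration $\psi$, onto $G/P_\beta$ and onto a two-orbit variety respectively. Its fibers are projective spaces, except under condition (a), and except in Case (1b) when $\alpha_0,\alpha_1$ belong to the same simple factor of the Levi subgroup of $P_\beta$. In these exceptions they are other homogeneous varieties or two-orbit varieties.
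\item In Cases (1) and (2), let $k+1$ be the number of distinct entries of $\underline a$. Under (a) or (b), the second consists of $k$ flips and a fibration; if $k=0$, this fibration is not equidimensional. Under (c), it consists of $k-1$ flips, a divisorial contraction, and the map to a point.
\end{itemize}
Moreover, $X$ determines its case and its defining data, up to reordering and symmetries of Dynkin diagrams.
\end{teo}

\begin{rem}
One has $k=1$ under (a) and $k\geq1$ in Case (2). So this is \cite[Theorem~1.3]{Pas20}, with two necessary adjustments in Case (1b). First, the exception concerning the fibers of $\psi$ is absent from that statement, although it is treated in \cite[Section~5.3]{Pas20}. Second, the fibers of the last fibration are said there not to be all isomorphic, for any $k$. This fails when $a_{n-1}<a_n$, since the base is then a single $G$-orbit. It is the case $k=0$ that is needed to tell the varieties apart.
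\end{rem}

Section~\ref{sec:known} presents multicones and Cox rings. In Section~\ref{sec:first} we find the grading and define $\Xbb^1$ and $\Xbb^2$. Theorem~\ref{th:main} is proved in Section~\ref{sec:red}, and Theorem~\ref{th:main2} in Section~\ref{sec:MMP}.

\section{Some known results on multicones and Cox rings}\label{sec:known}

\subsection{First definitions and smoothness of multicones}

Let $G$ be a product of simply connected simple groups and of groups $\Cbb^*$ and $\{1\}$. Following \cite{Pas20}, each factor $\Cbb^*$ or $\{1\}$ is given one \emph{trivial} simple root $\alpha$, whose fundamental weight $\varpi_\alpha$ is the identity character or $0$ respectively. We count trivial roots as isolated vertices of the Dynkin diagram $\Gamma$ of $G$. Vertices of a connected diagram are numbered as in Bourbaki.

For a vertex $\alpha$, let $V_\alpha=V(\varpi_\alpha)$ be the fundamental module and $v_\alpha$ a highest weight vector. For a set $S$ of vertices, put $V_S=\bigoplus_{\alpha\in S}V_\alpha$, and let $P_S$ be the common stabilizer of the lines $\Cbb v_\alpha$, $\alpha\in S$. Thus $G/P_S\subset\prod_{\alpha\in S}\Pbb(V_\alpha)$. The components of $x\in V_S$ in $V_\alpha$ and $V_I$ are written $x_\alpha$ and $x_I$.

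\begin{defi}
We call $(\Gamma,S)$ a \emph{marked diagram}. Its \emph{multicone} is
$$C_S=C(\Gamma,S):=G\cdot\bigoplus_{\alpha\in S}\Cbb v_\alpha\ \subset V_S.$$
The marked diagram is \emph{linear} if each component of $\Gamma$ carries at most one mark, and each mark is a trivial root, an end of a component of type $A$, or the first vertex of a component of type $C$.
\end{defi}

The map from the vector bundle $G\times^{P_S}\bigoplus_{\alpha\in S}\Cbb v_\alpha$ to $V_S$ is proper, and it is injective where no component vanishes. Hence $C_S$ is a closed irreducible cone, and
\begin{equation}\label{eq:dim}
\dim C_S=|S|+\dim G/P_S.
\end{equation}
It spans $V_S$, and $C_S\cap V_I=C_I$ for $I\subset S$. It is the product of the multicones of the components of $\Gamma$. Unmarked components contribute a point and may be discarded.

\begin{teo}[see \cite{Dem} or {\cite[Section~3.3]{Akh}}]\label{th:aut}
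Let $G$ be simple and $S\neq\emptyset$. Then $\Aut^0(G/P_S)$ is the adjoint group of $G$, unless $|S|=1$ and $(\Gamma,S)$ is $(C_m,1)$ with $m\geq2$, $(B_m,m)$ with $m\geq3$, or $(G_2,1)$. In these cases $G/P_S$ is the flag variety of $(A_{2m-1},1)$, $(D_{m+1},m+1)$ or $(B_3,1)$ respectively.
\end{teo}

The next lemma is the usual local structure argument, which is immediate for multicones.

\begin{lem}\label{lem:smooth}
\leavevmode
\begin{enumerate}
\item We have $C_S=V_S$ if and only if $(\Gamma,S)$ is linear.
\item For $I\subset S$, the open set $\{x\in C_S\mid x_\alpha\neq0\text{ for all }\alpha\in I\}$ is a locally trivial bundle over $G/P_I$ with fiber $(\Cbb^*)^I\times C(\Gamma\sm I,S\sm I)$. It is smooth if and only if $(\Gamma\sm I,S\sm I)$ is linear.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $G$ is simple and $S\neq\emptyset$. If $C_S=V_S$, then $G/P_S=\prod_{\alpha\in S}\Pbb(V_\alpha)$. By Theorem~\ref{th:aut}, $\Aut^0(G/P_S)$ is simple, so $|S|=1$ and this group has type $A$. The same theorem then shows that $G$ is $\SL(V_S)$ or $\Sp(V_S)$. Conversely, these two groups are transitive on $V_S\sm\{0\}$.

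(2) The map $x\mapsto([x_\alpha])_{\alpha\in I}$ to $G/P_I$ is equivariant, hence locally trivial. Its fiber over the base point is
$$L\cdot\Big(\prod_{\alpha\in I}\Cbb^*v_\alpha\times\prod_{\gamma\in S\sm I}\Cbb v_\gamma\Big),$$
where $L$ is the derived group of the standard Levi subgroup of $P_I$. The simple roots of $L$ are the non-trivial vertices of $\Gamma\sm I$. It fixes $v_\alpha$ if $\alpha$ is trivial or lies in $I$, and each other $v_\gamma$ generates the fundamental $L$-module attached to $\gamma$. This gives the fiber. A cone is smooth if and only if it equals its linear span, so (1) concludes.
\end{proof}

\subsection{The Cox ring of a horospherical variety}

Let $X$ be a smooth projective horospherical variety with $\Pic X=\Zbb L_1\oplus\Zbb L_2$, and let $\Tbb$ be the torus with character group $\Pic X$. The relative spectrum $\hat X$ of $\bigoplus_{p,q\in\Zbb}L_1^p\otimes L_2^q$ is a principal $\Tbb$-bundle over $X$. The \emph{Cox ring} of $X$ is $R=\cO(\hat X)=\bigoplus_{p,q}H^0(X,L_1^p\otimes L_2^q)$.

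\begin{prop}[cf.\ \cite{Bri,Gag}]\label{prop:cox}
There are a marked diagram $(\Gamma,S)$ and classes of prime divisors $w_\alpha\in\Pic X$, $\alpha\in S$, such that $R=\cO(C_S)$ and the linear forms on $V_\alpha$ have degree $w_\alpha$. For any ample class $h$,
$$\hat X=\{x\in C_S\mid h\text{ lies in the convex cone spanned by the }w_\alpha\text{ with }x_\alpha\neq0\}.$$
\end{prop}

\begin{proof}
After a finite cover, the group $G$ acting on $X$ is the product of a simply connected semisimple group $G'$ and a torus. Then $L_1$ and $L_2$ can be linearized \cite{KKLV}, and $G\times\Tbb$ acts on $\hat X$. Let $B=TU$ be a Borel subgroup, and write the open orbit as $G/H$ with $U\subset H$. It is a torus bundle over the flag variety $G/N_G(H)$, and its $B$-orbits are the preimages of the Schubert cells. So a $B$-stable prime divisor $D$ of $X$ is either one of the finitely many $G$-stable ones, or the closure of the preimage of a Schubert divisor.

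The canonical section $s_D$ is a $B$-eigenvector, so it generates a simple module $V_D^*\subset R$. If $D$ is $G$-stable, $V_D$ is a line. Otherwise $s_D$ restricts on $G/H$ to the pull-back of the canonical section of the Schubert divisor. As $G'$-linearizations are unique, these $V_D$ are pairwise distinct fundamental $G'$-modules. A highest weight vector in a graded piece of $R$ has a $B$-stable divisor, so up to a scalar it is a monomial in the $s_D$. Hence the $V_D^*$ generate $R$, and $\Spec R$ is a closed subvariety of $\bigoplus_DV_D$.

The affine open sets $\{s\neq0\}$, with $s$ a section of a positive multiple of $h$, cover $X$. Their preimages in $\hat X$ are affine, with rings $R[1/s]$. So $\hat X$ is the open subset of $\Spec R$ where some such $s$ is non-zero. It suffices to test products of elements of the $V_D^*$, which gives the stated condition.

Finally, let $\hat x\in\hat X$ lie over the base point of $G/H$. Its $(G\times\Tbb)$-orbit is dense, and it is fixed by $U$, since $U$ has no non-trivial character. So $\hat x=\sum v_D$, with each $v_D\in V_D$ a non-zero highest weight vector. The $(T\times\Tbb)$-weights of the $s_D$ are linearly independent, because a relation would give a non-constant $B$-invariant rational function on $X$. By duality the same holds for the $v_D$, so $(T\times\Tbb)\cdot\hat x$ is dense in $\bigoplus\Cbb v_D$. Therefore $\Spec R=G'\cdot\bigoplus\Cbb v_D$. This is a multicone, with one trivial root for each $G$-stable divisor.
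\end{proof}

\section{Classification of the gradings and geometric description}\label{sec:first}

\subsection{Reduction to one type of grading}

\begin{defi}
A \emph{graded multicone} is a multicone $C=C_S$, together with a partition of $S$ into two non-empty sets $\cA=\{\alpha_0,\dots,\alpha_r\}$ and $\cB$, and integers $0=a_0\leq\dots\leq a_r$. The torus $\Tbb=(\Cbb^*)^2$ acts on it so that the linear forms on $V_\alpha$ have degree $w_\alpha$, where
$$w_{\alpha_i}=(1,-a_i)\quad(0\leq i\leq r),\qquad w_\beta=(0,1)\quad(\beta\in\cB).$$
We put $C^\circ=\{x\in C\mid x_\cA\neq0,\ x_\cB\neq0\}$ and $X(C)=C^\circ/\Tbb$.
\end{defi}

The same construction applied to the whole of $V_S$ gives a decomposable projective bundle over $\Pbb(V_\cB)$, and $X(C)$ is a closed subvariety of this bundle. Note that $X(C)$ depends only on the cone $C$ inside the graded vector space $V_S$, and not on the group used to describe it.

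\begin{prop}\label{prop:grading}
Any smooth projective horospherical variety of Picard group $\Zbb^2$ is isomorphic to some $X(C)$, where neither $\cA$ nor $\cB$ is a single trivial root, and $|\cA|\geq2$ unless $|\cA|=|\cB|=1$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:cox} with $h$ proportional to none of the $w_\alpha$. The classes $w_\alpha$ and $h$ meet $h^{\dim X-1}$ positively, so they lie in an open half-plane. Split $S=\cA\sqcup\cB$ according to the side of the line $\Qbb h$ on which $w_\alpha$ lies. Then $\hat X=\{x_\cA\neq0,\ x_\cB\neq0\}$. Neither part is a single trivial root, since the corresponding coordinate would be a nowhere vanishing section of a non-trivial line bundle.

For $\alpha\in\cA$ and $\beta\in\cB$, the point $v_\alpha+v_\beta\in\hat X$ has trivial stabilizer in $\Tbb$, so $(w_\alpha,w_\beta)$ is a basis of $\Pic X$. With a suitable orientation,
$$\det(w_\alpha,w_\beta)=1\qquad\text{for all }\alpha\in\cA,\ \beta\in\cB.$$
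If two of the $w_\alpha$ with $\alpha\in\cA$ differ, these equations determine $w_\beta$ uniquely. Thus $w$ is constant on one of the two parts. Call that part $\cB$, choosing a singleton if there is one. The $w_\alpha$ with $\alpha\in\cA$ are congruent modulo $w_\beta$, so they can be written $w_{\alpha_0}-a_iw_\beta$ with $0=a_0\leq\dots\leq a_r$. Take $(w_{\alpha_0},w_\beta)$ as a basis.
\end{proof}

Since $C^\circ\to X(C)$ is a principal bundle, Lemma~\ref{lem:smooth}(2) shows that $X(C)$ is smooth if and only if
\begin{equation}\label{eq:star}
(\Gamma\sm\{\alpha,\beta\},\,S\sm\{\alpha,\beta\})\text{ is linear for all }\alpha\in\cA\text{ and }\beta\in\cB.
\end{equation}

\subsection{Description via highest weight vectors}

\begin{defi}[{\cite[Definition~3.9]{Pas20}}]\label{def:X}
Let $G=G_0\times\dots\times G_t$ be as in Section~2.1. The simple roots named below are distinct. A factor with a trivial root is $\{1\}$ if this root is $\alpha_0$, and $\Cbb^*$ otherwise. The sequence of integers $\underline a$ is non-decreasing and starts with $a_0=0$.
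\begin{enumerate}
\item Let $G_0$ be simple, $\beta$ a simple root of $G_0$, $n\geq1$, $\underline\alpha=(\alpha_0,\dots,\alpha_n)$ and $\underline a=(a_0,\dots,a_n)$. Then $\Xbb^1(G,\beta,\underline\alpha,\underline a)$ is the $G$-orbit closure of a sum of highest weight vectors in
$$\Pbb\Big(\bigoplus_{i=0}^nV\big(\varpi_{\alpha_i}+(1+a_i)\varpi_\beta\big)\Big).$$
\item Let $n\geq2$, $\underline\alpha=(\alpha_0,\dots,\alpha_{n+1})$ and $\underline a=(a_0,\dots,a_{n-1})$. Then $\Xbb^2(G,\underline\alpha,\underline a)$ is the analogous orbit closure in
$$\Pbb\Big(\bigoplus_{i=0}^{n-1}\bigoplus_{b=0}^{1+a_i}V\big(\varpi_{\alpha_i}+b\varpi_{\alpha_n}+(1+a_i-b)\varpi_{\alpha_{n+1}}\big)\Big).$$
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:embed}
The variety $\Xbb^1$ is $X(C)$ for $r=n$ and $\cB=\{\beta\}$. The variety $\Xbb^2$ is $X(C)$ for $r=n-1$ and $\cB=\{\alpha_n,\alpha_{n+1}\}$.
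\end{lem}

\begin{proof}
The monomials of degree $(1,1)$ embed the ambient projective bundle as a scroll. So they embed $X(C)$, by the equivariant map
$$x\longmapsto\Big[\sum_ix_{\alpha_i}\otimes x_\cB^{\,1+a_i}\Big]\in\Pbb\Big(\bigoplus_iV_{\alpha_i}\otimes\operatorname{Sym}^{1+a_i}V_\cB\Big).$$
By the binomial formula, $v=\sum_{\alpha\in S}v_\alpha$ goes to a sum of highest weight vectors with exactly the weights of Definition~\ref{def:X}. The pairs $(\varpi_\alpha,w_\alpha)$ are linearly independent, as only $\varpi_{\alpha_0}$ can vanish. Hence $(G\times\Tbb)\cdot v$ is dense in $C$, and the $G$-orbit of the image of $v$ is dense in $X(C)$.
\end{proof}

\section{Reduction to the restricted conditions}\label{sec:red}

\subsection{Smooth triples and restricted conditions}

\begin{defi}[{\cite[Definition~4.1]{Pas20}}]
A simple group with two of its simple roots is a \emph{smooth triple} if, up to exchanging the roots and up to diagram symmetries, it is one of
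\begin{equation}\label{eq:hom}
(A_m,1,m)_{m\geq2},\qquad(A_m,i,i+1)_{m\geq3},\qquad(D_m,m-1,m)_{m\geq4},
\end{equation}
or one of the following, said to be \emph{of two-orbit type}:
$$(B_m,m-1,m)_{m\geq3},\quad(B_3,1,3),\quad(C_m,i,i+1)_{m\geq2},\quad(F_4,2,3),\quad(G_2,1,2).$$
We say that a marked diagram is \emph{of triple type} if it has exactly two marks, which lie in one component and form a smooth triple with it.
\end{defi}

\begin{defi}[{\cite[Definitions~4.3 and~4.4]{Pas20}}]\label{def:RC1}
For $\Xbb^1(G,\beta,\underline\alpha,\underline a)$, let $\Gamma_0$ be the diagram of $G_0$ and $R_0$ the set of the $\alpha_i$ lying in $\Gamma_0$. The restricted conditions all require the following.
\begin{enumerate}
\item Either $(\Gamma_0\sm\beta,R_0)$ is linear, or it is of triple type and $n=1$.
\item If $R_0=\emptyset$, then $G_0$ is the universal cover of $\Aut^0(G/P_\beta)$.
\item If $i<j$ and $a_i=a_j$, then $\alpha_j\in R_0$. If also $\alpha_i\in R_0$, the two roots are in Bourbaki's order.
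\end{enumerate}
Condition (a) adds that $n=t=1$ and $(G_1,\alpha_0,\alpha_1)$ is a smooth triple. Conditions (b) and (c) add that the $\alpha_i\notin R_0$, taken in order, belong to $G_1,\dots,G_t$, one to each factor, and that each is trivial or the first root of some $\SL_d$. The root $\alpha_n$ is non-trivial in (b) and trivial in (c).
\end{defi}

\begin{defi}[{\cite[Definition~4.5]{Pas20}}]\label{def:RC2}
For $\Xbb^2(G,\underline\alpha,\underline a)$, the restricted conditions all require that $a_0<\dots<a_{n-1}$ and that $(G_t,\alpha_n,\alpha_{n+1})$ be a smooth triple of two-orbit type. Condition (a) adds that $n=2$, $t=1$ and $(G_0,\alpha_0,\alpha_1)$ is a smooth triple. Conditions (b) and (c) add that $t=n$ and that, for $i<n$, the root $\alpha_i$ belongs to $G_i$ and is trivial or the first root of some $\SL_d$. The root $\alpha_{n-1}$ is non-trivial in (b) and trivial in (c).
\end{defi}

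\begin{rem}
Item (1) of Definition~\ref{def:RC1} is what \cite{Pas20} calls smoothness of the quadruple $(G_0,\beta,R_0,n)$. We have corrected two index ranges in Definition~\ref{def:RC2}. We have also omitted the inequality $n\geq t$ of \cite[Definition~3.9]{Pas20}, which should read $n\geq t-1$ (see \cite[Example~4.7]{Pas20}) and then follows from the restricted conditions.
\end{rem}

The next two lemmas go back to \cite[Section~1]{Pas09}, as does the device of choosing two marks as close as possible. We include proofs.

\begin{lem}\label{lem:diagram}
Let $|S|\geq2$. Then $(\Gamma\sm\alpha,S\sm\alpha)$ is linear for all $\alpha\in S$ if and only if $(\Gamma,S)$ is linear or of triple type.
\end{lem}

\begin{proof}
The ``if'' part is read on the diagrams. For the converse, suppose first that no component has two marks. Each marked component is then left intact by the deletion of another mark, so $(\Gamma,S)$ is linear. Otherwise, choose two marks $\gamma,\delta$ in one component at minimal distance. Deleting a third mark would not separate them. So $S=\{\gamma,\delta\}$, and we may assume $\Gamma$ connected.

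Suppose that $\gamma$ and $\delta$ are adjacent. Then $\Gamma$ consists of two chains of type $A$ or $C$, joined at their first vertices. If the joining edge is simple, $\gamma$ and $\delta$ are consecutive vertices of $A_m$ or $C_m$. If not, they are the ends of the multiple edge of $B_m$, $C_m$, $F_4$ or $G_2$.

Suppose that they are not adjacent. Each keeps all its neighbors when the other is deleted, so both are ends of $\Gamma$. Thus $\Gamma\sm\gamma$ and $\Gamma\sm\delta$ are connected, of type $A$ or $C$. A branch vertex of $\Gamma$ must then be adjacent to both marks, which gives $(D_m,m-1,m)$. If there is none, $\Gamma$ is a chain of $m\geq3$ vertices. It is not $F_4$ or $B_m$ with $m\geq4$, where one deletion leaves $B_{m-1}$. It is not $C_m$, whose last vertex stays long in $C_{m-1}$. There remain $(A_m,1,m)$ and $(B_3,1,3)$.
\end{proof}

\begin{lem}\label{lem:hom}
The multicones of the triples \eqref{eq:hom} are linearly isomorphic to those of the diagrams with one mark $(D_{m+1},1)$, $(A_{m+1},i+1)$ and $(D_{m+1},m+1)$ respectively.
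\end{lem}

\begin{proof}
Let $(K,\gamma,\delta)$ be the triple and $\beta$ the new mark. View $K$ as the derived group of a Levi subgroup of the larger group. Then $V_\beta=V_\gamma\oplus V_\delta$. Indeed, with $E=\Cbb^{m+1}$, this module is $E\oplus E^*$, or $\bigwedge^{i+1}(E\oplus\Cbb)$, or the sum of the two half-spin modules of $K$. The module $V_\beta$ is minuscule and the weights of $v_\gamma$ and $v_\delta$ differ by a root. So these vectors span the standard module of a root subgroup $\SL_2$, and their span lies in $C_\beta$. Hence $C_{\{\gamma,\delta\}}\subset C_\beta$. By \eqref{eq:dim}, both have dimension $2m+1$, $(i+1)(m+1-i)+1$ or $m(m+1)/2+1$ respectively.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Assume that $X$ is not a product, and write $X=X(C)$ as in Proposition~\ref{prop:grading}, with no unmarked component in $\Gamma$. If $|\cA|=|\cB|=1$, then $X=G/P_S$. The two marks lie in the same component because $X$ is not a product, and we are in Case (0).

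From now on $|\cA|\geq2$. We modify the marked diagram without changing the graded cone $C$. This preserves $X$, and therefore \eqref{eq:star}. By Lemma~\ref{lem:embed}, it is enough to reach data satisfying a restricted condition.

\medskip
\noindent\textbf{Step 1: the set $\cB$.} Suppose that $|\cB|\geq2$. Then no component of $\Gamma$ meets both $\cA$ and $\cB$. Otherwise take $\alpha\in\cA$ and $\beta\in\cB$ at minimal distance. Deleting another mark of $\cA$ and another mark of $\cB$ would leave them connected, contrary to \eqref{eq:star}. So $C=C_\cA\times C_\cB$. By \eqref{eq:star} and Lemma~\ref{lem:diagram}, $(\Gamma,\cB)$ is linear or of triple type.

Since $V_\cB$ lies in a single degree, we may replace $C_\cB$ by any linearly isomorphic multicone. If $(\Gamma,\cB)$ is linear, $C_\cB=\Cbb^d$ with $d\geq2$, and we use $\SL_d$ with its first root. If it is one of the triples \eqref{eq:hom}, we use Lemma~\ref{lem:hom}. We are thus in one of two situations:
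\begin{enumerate}[label=Case (\arabic*):,leftmargin=*]
\item $\cB=\{\beta\}$, with $\beta$ non-trivial;
\item $\cB$ forms a triple of two-orbit type, in a component that does not meet $\cA$.
\end{enumerate}
Let $R_0$ be the set of marks of $\cA$ in the component of $\cB$. If $R_0=\emptyset$, then $C=C_\cA\times C_\cB$. In Case (1), we can then arrange item (2) of Definition~\ref{def:RC1} by Theorem~\ref{th:aut}. Indeed $C_\beta$ depends only on the variety $G/P_\beta$, being its cone for the ample generator of the Picard group. In both cases,
\begin{equation}\label{eq:noprod}
R_0=\emptyset\ \Longrightarrow\ a_r>0,
\end{equation}
since otherwise $X=\Pbb(C_\cA)\times\Pbb(C_\cB)$.

\medskip
\noindent\textbf{Step 2: the set $\cA$.} In both cases, \eqref{eq:star} and Lemma~\ref{lem:diagram} show that $(\Gamma\sm\cB,\cA)$ is linear or of triple type.

$\bullet$ Suppose it is of triple type, so that $r=1$. If $R_0=\cA$, we are in Case (1b) with $t=0$, after putting the two roots in Bourbaki's order when $a_1=0$. If not, $R_0=\emptyset$ and $a_1>0$ by \eqref{eq:noprod}, which is Case (1a) or (2a).

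$\bullet$ Suppose it is linear. By Lemma~\ref{lem:smooth}(1),
$$C=C_{R_0\cup\cB}\times W,$$
where $W=V_{\cA\sm R_0}$ is just a graded vector space. Describe $W$ anew with one mark for each non-zero graded piece: the first root of $\SL_d$ if the piece has dimension $d\geq2$, and a trivial root if it is a line. At least two marks remain in $\cA$, since they could all merge only if $R_0=\emptyset$ and $a_r=0$. Order the marks by increasing $a_i$. Among those of a given degree, put first the one outside $R_0$, if any, and the others in Bourbaki's order. Number the factors of $G$ accordingly, with $\{1\}$ for $\alpha_0$ if it is trivial and $\Cbb^*$ for the other trivial roots. The restricted condition (b) or (c) now holds. \qed

\section{The Log MMP and the invariants of the varieties}\label{sec:MMP}

We now prove Theorem~\ref{th:main2}. Two further known results are needed.
\begin{itemize}[label=$\ast$]
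\item The ring $\cO(C_S)$ is factorial \cite{VP}. (It is a polynomial ring over the Cox ring of $G/P_S$.)
\item If $(K,\gamma,\delta)$ is of two-orbit type, the automorphism group of $Z=\Pbb(C_{\{\gamma,\delta\}})$ has two orbits, and the image of $K$ is the derived group of a Levi subgroup \cite[Theorem~1.11]{Pas09}. Levi subgroups are conjugate and the closed $K$-orbits are $K/P_\gamma$ and $K/P_\delta$, so $Z$ determines the triple.
\end{itemize}

\subsection{Generalities}

Let $X=X(C)$ be a variety of the list, with $r=0$ in Case (0). We put $R_0=\emptyset$ in Case (2). In Cases (1) and (2), the restricted conditions make $(\Gamma\sm\cB,\cA)$ linear or of triple type. So \eqref{eq:star} holds by Lemma~\ref{lem:diagram}, and $X$ is smooth. By \eqref{eq:dim}, for $\emptyset\neq J\subset I\subset S$,
\begin{equation}\label{eq:codim}
\dim C_I-\dim C_{I\sm J}\geq2\quad\text{unless $J$ is a single trivial root.}
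\end{equation}
In particular $C\sm C^\circ$ has codimension at least two. As $R=\cO(C)$ is factorial and its units are constant, $\Pic X$ is the character group $\Zbb^2$ of $\Tbb$, and $R$ is the Cox ring of $X$.

The class $(0,1)$ defines the fibration $\psi\colon X\to Z=\Pbb(C_\cB)$. All its fibers are isomorphic to $\Pbb(C(\Gamma\sm\cB,\cA))$. This follows from Lemma~\ref{lem:smooth}(2) if $|\cB|=1$, and from $C=C_\cA\times C_\cB$ in Case (2). If $(\Gamma\sm\cB,\cA)$ is linear, the fiber is a projective space. If it is of triple type, the fiber is a two-orbit variety or one of the flag varieties of Lemma~\ref{lem:hom}, none of which is a projective space. This proves the assertions on $\psi$.

\subsection{The two Log MMP's via variation of the quotient}

Give $\alpha_i$ the \emph{level} $a_i$, and the marks of $\cB$ the level $-\infty$. A subscript such as $<c$ stands for the set of marks whose level satisfies this condition. For a rational number $c\leq a_r$, put
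$$X_c=\operatorname{Proj}\bigoplus_{d\geq0}R_{d(1,-c)}=\{x\in C\mid x_{\leq c}\neq0,\ x_{\geq c}\neq0\}/\!\!/\Tbb.$$
Then $X_c=X$ for $c<0$, and $X_c$ changes only when $c$ meets a level.

Let $c$ be one of the $a_i$, and let $c^-<c<c^+$ be close to it. The inclusions of semistable loci give morphisms
$$X_{c^-}\longrightarrow X_c\longleftarrow X_{c^+},$$
the second one only if $c<a_r$. Points with $x_{<c}\neq0$ and $x_{>c}\neq0$ are stable for all three values. So these morphisms are isomorphisms away from $E^-=\{x_{>c}=0\}\subset X_{c^-}$ and $E^+=\{x_{<c}=0\}\subset X_{c^+}$, which they map onto $\Pbb(C_{=c})$. We have $\dim E^-=\dim C_{\leq c}-2$ and $\dim E^+=\dim C_{\geq c}-2$. By \eqref{eq:codim}, $E^-$ is always contracted and $E^+$ is never a divisor. Let $J$ be the set of marks of level $>c$. Using \eqref{eq:codim} again, we find three possibilities.
\begin{itemize}[label=$\ast$]
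\item If $J=\emptyset$, that is $c=a_r$, then $X_{c^-}\to X_c=\Pbb(C_{=c})$ is a fibration.
\item If $J$ is a single trivial root, then $E^-$ is a divisor, and $X_{c^+}\to X_c$ is bijective, hence an isomorphism. This happens exactly under condition (c), for $c=a_{r-1}$. The next and last quotient $X_{a_r}$ is a point.
\item Otherwise both morphisms are small contractions, and we have a flip.
\end{itemize}

The morphisms $X\to X_0$ and $\psi$ both contract curves, so $(1,0)$ and $(0,1)$ span the nef cone. As in \cite[Section~5.1]{Pas20}, the two Log MMP's are those for which $-(K_X+\Delta)$ has class $(1,0)$ or $(0,1)$. The first is $\psi$. The second is the sequence just described: $(1,-c^\pm)$ is ample on $X_{c^\pm}$ and $(1,-c)$ comes from $X_c$, so $(0,1)$ is relatively ample on $X_{c^-}$ and relatively anti-ample on $X_{c^+}$. The $k+1$ levels give the stated numbers of steps.

Suppose finally that $a_r=0$, so that $\cB=\{\beta\}$. For $\emptyset\neq I\subset\cA$, the fiber of $X\to\Pbb(C_\cA)$ over $[\sum_{\alpha\in I}v_\alpha]$ is $P_I/P_{I\cup\{\beta\}}$. Let $\Gamma(I)$ be the component of $\beta$ in $\Gamma\sm I$. The dimension of this fiber is the number of positive roots of $\Gamma(I)$ involving $\beta$. This number grows strictly with $\Gamma(I)$, because the sum of the vertices of a connected diagram is a root.

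In Case (0), the fibers therefore have smaller dimension than $G/P_\beta$, and the same holds with the two marks exchanged. In Case (1), we have $\alpha_1\in R_0$, so $\alpha_1$ is a vertex outside $\Gamma(\alpha_1)$ and adjacent to it. Only $\alpha_0$ can have this property for $\Gamma(\alpha_0)$, so $\Gamma(\alpha_0)\neq\Gamma(\alpha_1)$. One of them strictly contains $\Gamma(\cA)$, and the fibration is not equidimensional.

\subsection{Proof of the last statement of Theorem~\ref{th:main2}}

Let $X=X(C)$ and $X'=X(C')$ be isomorphic varieties of the list. Case (0) is the only one in which both extremal contractions are equidimensional fibrations, and there Theorem~\ref{th:aut} recovers $(G,P)$.

In the other cases, $\psi$ is the only extremal contraction with this property. Its base $Z$ is homogeneous in Case (1) and not in Case (2), so the case is determined. The isomorphism preserves the classes $(1,0)$ and $(0,1)$. Through the Cox rings, it gives a $\Tbb$-equivariant isomorphism $C\to C'$, which preserves the origin, the only fixed point. A cone is its own tangent cone at the origin, so the differential there is a graded \emph{linear} isomorphism $f\colon V_S\to V_{S'}$ with $f(C)=C'$. The condition $R_0=\emptyset$ is equivalent to $C=C_\cA\times C_\cB$, so it holds for both varieties or for neither.

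\medskip
$\bullet$ Suppose that $R_0=\emptyset$. Then $Z$ determines the marked component containing $\cB$, by Definition~\ref{def:RC1}(2) or by the result of \cite{Pas09} quoted above. The $a_i$ are distinct, so $\underline a=\underline a'$ and $f(V_{\alpha_i})=V_{\alpha'_i}$. If $C_\cA=V_\cA$, we are under (b) or (c), and the dimensions of the $V_{\alpha_i}$ give the remaining factors. If not, we are under (a). Then $f$ identifies the flag varieties $G/P_{\{\alpha_0,\alpha_1\}}$ of $X$ and $X'$ with their two projections, and Theorem~\ref{th:aut} recovers the triple.

\medskip
$\bullet$ Suppose that $R_0\neq\emptyset$. Then $C=C_{R_0\cup\{\beta\}}\times W$, with $W=V_{\cA\sm R_0}$ possibly zero. To recover the summands $V_\alpha$ we use conjugacy of maximal tori, as one does for toric varieties. Let $\Theta$ be the group of graded linear automorphisms of $V_S$ that preserve $C$ and fix $V_\beta$ pointwise. Choose a homogeneous basis of $W$. Let $\Sigma\subset\Theta$ be the torus that rescales independently each basis vector and each $V_\alpha$, $\alpha\in R_0$.

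We claim that $\Sigma$ is a maximal torus. A torus of $\Theta$ containing it preserves its weight spaces, so it acts on
$$F=G_0/P_{R_0\cup\{\beta\}}\subset\Pbb(V_\beta)\times\prod_{\alpha\in R_0}\Pbb(V_\alpha).$$
By Theorem~\ref{th:aut} it acts through the adjoint group of $G_0$. This group acts faithfully on $G_0/P_\beta$, where the torus acts trivially. So the torus acts trivially on $F$. The projection of $F$ to $\Pbb(V_\alpha)$ is irreducible and spans, hence the torus acts by scalars on $V_\alpha$. This proves the claim.

After composing $f$ with an element of $\Theta$, we may thus assume that it conjugates $\Sigma$ to the analogous torus $\Sigma'$. Then $f$ matches their weight spaces. The $V_\alpha$ with $\alpha\in R_0$ are those of non-zero weight and dimension at least two. So $f$ sends each of them to some $V_{\alpha'}$ of the same degree, with $\alpha'\in R_0'$, and it sends $W$ to $W'$. The graded dimensions of $W$ determine $G_1,\dots,G_t$ and the levels of their marks. Finally, $f$ induces an isomorphism $F\to F'$ compatible with all the projections. By Theorem~\ref{th:aut}, it gives an isomorphism $\Gamma_0\to\Gamma_0'$ that sends $\beta$ to $\beta'$ and $R_0$ to $R_0'$, and preserves levels. \qed

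\end{document}
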